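\documentclass[a4paper]{article}
\usepackage{amsmath, amsthm, amssymb, enumerate}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{clm}{Claim}

\begin{document}

\title{Oriented graphs and tournaments in the Localization game}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the Localization game on a directed graph, a team of cops uses distance probes to find an invisible robber who moves along the arcs. The least number of cops who can always succeed is the localization number. Bonato, Cushman, Marbach and Pittman constructed oriented graphs of order $n$ with localization number $(1/2-o(1))n$, and conjectured that every oriented graph of order $n$ has localization number at most $\varepsilon n$, for some constant $\varepsilon<1$. We prove their conjecture with the best possible constant: $n/2$ cops always suffice. For tournaments we improve the known upper bound from about $n/2$ to $(1/4+o(1))n$, and this constant is also best possible. We answer a further question of the same authors by finding the asymptotic localization number of a random tournament, and we obtain analogues of the theorems of Tur\'an and of Erd\H{o}s and Stone for the undirected game.
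\end{abstract}

\section{Introduction}

The problem of identifying a vertex of a graph from distance measurements goes back to Slater \cite{Sla75} and to Harary and Melter \cite{HM76}. They asked for a smallest set of vertices such that every vertex is determined by its distances from the members of the set; the size of such a set is the \textit{metric dimension}. Seager \cite{Sea12} proposed a game in which the measurements are taken one at a time, while a robber moves around the graph between them. The rules now in use are those of Carraher, Choi, Delcourt, Erickson and West \cite{CCDEW}, extended to several simultaneous measurements by Haslegrave, Johnson and Koch \cite{HJK18} and by Bosek et al.\ \cite{BGGNSS}. The resulting Localization game has been studied on many classes of graphs, including planar graphs \cite{BGGNSS}, hypercubes \cite{BK20} and random graphs \cite{DEFMP,DFP19}.

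Our subject is the directed version, due to Bonato, Cushman, Marbach and Pittman \cite{BCMP}. Let $D$ be a finite digraph without loops or parallel arcs. Write $d(u,v)$ for the length of a shortest directed path from $u$ to $v$, or $\infty$ if there is no such path. The robber begins at a vertex unknown to the $k$ cops. In each round the cops \textit{probe} any set of at most $k$ vertices, and for each probed vertex $u$ they are told $d(u,v)$, where $v$ is the robber's position. They win if only one position is consistent with all the answers received so far. Otherwise the robber stays still or moves along an arc, and a new round begins. The \textit{localization number} $\zeta(D)$ is the least positive integer $k$ for which the cops can force a win in a bounded number of rounds. We identify an undirected graph with the digraph having two opposite arcs in place of each edge. A digraph with no pair of opposite arcs is an \textit{oriented graph}.

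An undirected graph of order $n$ can require almost $n$ cops, since $\zeta(K_n)=n-1$. For oriented graphs the largest values found in \cite{BCMP} were only about half as big: when $n$ is an odd square, a suitable blow-up of a tournament has localization number $n/2-\sqrt n+3/2$. Bonato et al.\ conjectured that there is a constant $\varepsilon$, with $1/2\leqslant\varepsilon<1$, such that $\zeta(D)\leqslant\varepsilon n$ for every oriented graph $D$ of order $n$. They also asked whether any proportion greater than $1/2$ can be attained. The metric dimension gives no such bound, because for oriented graphs it can be $n-O(1)$ \cite{CRZ00}. Bounds are known for special families. Bailey and Pittman \cite{BP26} recently treated several classes of highly regular digraphs, and Bonato et al.\ deduced from a theorem of Lozano \cite{Loz13} that a tournament needs at most $(n+1)/2$ cops. They showed that rotational tournaments need $(1/4+o(1))n$.

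In Section~\ref{oriented} we prove the conjecture by showing that $\zeta(D)\leqslant n/2$ for every oriented graph of order $n\geqslant 2$. In Section~\ref{tournaments} we close the gap of a factor of 2 for tournaments, where the maximum turns out to be $n/4+O(n^{2/3})$. Another problem from \cite{BCMP} is to find the localization number of the random tournament $T(n,p)$ for constant $p$; for $p=1/2$ the bounds given there also differ by a factor of 2. In Section~\ref{random} we determine it to within $O(\log\log n)$. Finally, in Section~\ref{undirected} we find the asymptotic maximum of the localization number over undirected graphs which avoid a fixed non-bipartite subgraph.

Some of our tools have appeared in other settings. We enlarge a set of vertices for as long as doing so refines the partition of the other vertices by their neighbours in the set. This device was used by Pikhurko, Veith and Verbitsky \cite{PVV06} in the study of first-order definability, and by Garijo, Gonz\'alez and M\'arquez \cite{GGM14} and Foucaud, Heydarshahi and Parreau \cite{FHP20} for locating-dominating sets. Making each probe account for two possible locations is also how Haslegrave, Johnson and Koch \cite{HJK16} obtain their bound of $n/2$ on the length of subdivision needed by a single cop.

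\section{Oriented graphs and wild classes}\label{oriented}

Let $D$ be a digraph with vertex set $V$ and order $n\geqslant 2$. For $R\subseteq V$, write $N^+[R]$ for the set consisting of $R$ and all out-neighbours of vertices in $R$. Every set $S\subseteq V$ determines a partition of $V$ into \textit{$S$-classes}: each vertex of $S$ forms a class by itself, and two vertices outside $S$ are in the same class if they have the same in-neighbours in $S$. Probing $S$ tells the cops which $S$-class contains the robber, and enlarging $S$ refines the partition. We say that a vertex $x$ \textit{splits} a set $A$ if some, but not all, of the vertices of $A\setminus\{x\}$ are out-neighbours of $x$.

The cops will use two kinds of probe. Those of the first kind form a fixed set $S$, built up so that each of its vertices creates at least two new classes. When no further vertex can be added, the classes which still cause difficulty are joined to one another like the vertices of an oriented graph. From one of these classes the robber can therefore reach at most half of them, counted with suitable weights. Probes of the second kind deal with the classes he can reach. Each kind of probe saves a factor of 2, for a different reason.

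\begin{thm}\label{half}If $D$ is an oriented graph of order $n\geqslant 2$, then $\zeta(D)\leqslant n/2$.
\end{thm}

We need two lemmas, both valid for arbitrary digraphs. In them we assume that $\zeta(D)\geqslant 2$, and consider the game with $k=\zeta(D)-1$ cops. Call a set $R\subseteq V$ \textit{tame} if $\abs R\leqslant 1$, or if $k$ cops can force a win in a bounded number of rounds from the position where the robber is known to be in $R$ and is about to move. Otherwise $R$ is \textit{wild}. Extra information cannot harm the cops, so every subset of a tame set is tame. We say that a set $P$ \textit{tames} a set $X$ if every $P$-class meets $X$ in a tame set.

\begin{lem}\label{tames}The set $V$ is wild. If $R$ is wild and $P$ tames $N^+[R]$, then $\zeta(D)\leqslant\abs P$.
\end{lem}
\begin{proof}If $V$ were tame then $k$ cops would win the game, which they do not. Now suppose that $P$ tames $N^+[R]$ and $\abs P\leqslant k$. If the robber is known to be in $R$, the cops probe $P$ after his move and learn his $P$-class $C$. He is then known to be in the tame set $C\cap N^+[R]$, so they have either won or can go on to win. Thus $R$ is tame.
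\end{proof}

For $S\subseteq V$, define
\[
W(S)=\sum_A(\abs A-1),
\]
where the sum is over all wild $S$-classes $A$.

\begin{lem}\label{refine}There is a set $S\subseteq V$ such that
\begin{enumerate}[(i)]
\item $2\abs S+W(S)\leqslant n-1$;
\item no vertex belonging to a wild $S$-class splits a wild $S$-class.
\end{enumerate}
\end{lem}
\begin{proof}The empty set satisfies (i). Let $S$ be a largest set satisfying (i), and suppose that $x\in A$ splits $B$, where $A$ and $B$ are wild $S$-classes. Since $\abs A\geqslant 2$, we have $x\notin S$.

Consider the effect of adding $x$ to $S$. If $A\neq B$ then each of $A$ and $B$ breaks into at least two classes, because $\{x\}$ becomes a class and $x$ splits $B$. If $A=B$ then this set breaks into three classes. In either case the number of classes inside the union of the old wild classes rises by at least 2, so the sum of $\abs C-1$ over the classes $C$ inside this union falls by at least 2. Every new class outside the union is contained in a tame set, and so is tame. Hence $W(S\cup\{x\})\leqslant W(S)-2$, and $S\cup\{x\}$ satisfies (i). This contradicts the choice of $S$.
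\end{proof}

\begin{proof}[Proof of Theorem~\ref{half}]
We may assume that $\zeta(D)\geqslant 2$. Take $S$ as in Lemma~\ref{refine}. If no $S$-class is wild then $S$ tames $V=N^+[V]$, and Lemma~\ref{tames} gives $\zeta(D)\leqslant\abs S\leqslant(n-1)/2$. Otherwise let $A_1,\ldots,A_m$ be the wild $S$-classes. Put $w_i=\abs{A_i}-1\geqslant 1$ and $W=W(S)=\sum_iw_i$.

For distinct $i$ and $j$, write $i\to j$ if there is an arc from $A_i$ to $A_j$. By Lemma~\ref{refine}(ii), the tail of such an arc sends an arc to every vertex of $A_j$. So if both $i\to j$ and $j\to i$, there would be $x\in A_i$ sending arcs to all of $A_j$, and $y\in A_j$ sending arcs to all of $A_i$. Then both $xy$ and $yx$ would be arcs, which is impossible in an oriented graph. It follows that
\[
\sum_i w_i\sum_{j:\,i\to j}w_j\leqslant\sum_{i<j}w_iw_j=\frac12\Bigl(W^2-\sum_iw_i^2\Bigr)\leqslant\frac{W(W-1)}2.
\]
We may therefore fix an index $i$ with
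\begin{equation}\label{light}
\sum_{j:\,i\to j}w_j\leqslant\frac{W-1}2.
\end{equation}

Next we deal with a robber who remains inside $A_i$. Again by Lemma~\ref{refine}(ii), each vertex of $A_i$ sends arcs to all or to none of the other vertices of $A_i$. At most one vertex can do the former, so $A_i$ contains no directed cycle. Call $R\subseteq A_i$ \textit{closed} if $N^+[R]\cap A_i=R$. The set $A_i$ is closed and wild; let $R$ be a minimal closed wild subset of it. Choose $x\in R$ with no in-neighbour in $R$. Then $R\setminus\{x\}$ is closed, and hence tame.

Let $P$ consist of $S$, the vertex $x$, and all but one vertex of each class $A_j$ with $i\to j$. We check that $P$ tames $N^+[R]$. Any $P$-class $C$ lies inside an $S$-class, and there are four possibilities.
\begin{enumerate}[(a)]
\item If that $S$-class is tame, then so is $C$.
\item If it is $A_j$ with $i\to j$, then $\abs C=1$.
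\item If it is $A_j$ with $j\neq i$ and $i\not\to j$, then $C\cap N^+[R]$ is empty.
\item If it is $A_i$, then either $C=\{x\}$ or $C\cap N^+[R]\subseteq R\setminus\{x\}$.
\end{enumerate}
In every case $C\cap N^+[R]$ is tame. By Lemma~\ref{tames}, Lemma~\ref{refine}(i) and \eqref{light},
\[
\zeta(D)\leqslant\abs P\leqslant\frac{n-1-W}2+1+\frac{W-1}2=\frac n2.\qedhere
\]
\end{proof}

The construction in \cite{BCMP} shows that the constant $1/2$ cannot be reduced. We record the argument behind it in a general form, which covers orders other than odd squares and will also supply the extremal examples in later sections.

\begin{lem}\label{twins}Let $V_1,\ldots,V_q$ be disjoint sets of vertices in a digraph $D$, each of size at least 2. Suppose that $d(z,a)=d(z,b)$ whenever $a$ and $b$ lie in the same set $V_i$ and $z\notin\{a,b\}$. Let $J_i$ be the set of $j\neq i$ for which all arcs from $V_i$ to $V_j$ are present. Then
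\[
\zeta(D)\geqslant 1+\min_i\sum_{j\in J_i}(\abs{V_j}-1).
\]
\end{lem}
\begin{proof}Let $\ell$ be the minimum on the right, and suppose that there are $\ell$ cops. We show that the answers can be chosen so that, after every round, some $V_i$ contains two possible positions for the robber.

Suppose that $a,b\in V_i$ are possible after some round. At the next probe, $a$, $b$ and all vertices of $\bigcup_{j\in J_i}V_j$ are possible. (At the first probe this is true for any choice of $i$, $a$ and $b$.) If neither $a$ nor $b$ is probed, they give the same answers. Otherwise at most $\ell-1$ vertices of $\bigcup_{j\in J_i}V_j$ are probed. Then some $V_j$ with $j\in J_i$ contains two unprobed vertices, and these give the same answers.
\end{proof}

\begin{cor}\label{max}For every $n\geqslant 8$, the largest localization number of an oriented graph of order $n$ is greater than $n/2-\sqrt n$ and at most $n/2$.
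\end{cor}
\begin{proof}Only the lower bound remains to be proved. Choose an odd integer $q=2r+1$ with $\abs{q-\sqrt n}\leqslant 1$; then $q\geqslant 3$ and $n\geqslant 2q$. Take disjoint sets $V_i$, indexed modulo $q$, of sizes $\lfloor(i+1)n/q\rfloor-\lfloor in/q\rfloor\geqslant 2$. For each $i$, add all arcs from $V_i$ to $V_{i+1},\ldots,V_{i+r}$. The result is an oriented graph $D$ of order $n$. Two vertices of the same set have the same in-neighbours, so Lemma~\ref{twins} applies. Any $r$ consecutive sets contain at least $\lfloor rn/q\rfloor$ vertices in total, and hence
\[
\zeta(D)>\frac{rn}q-r=\frac{n+1}2-\frac12\Bigl(\frac nq+q\Bigr).
\]
Finally, $n/q+q=2\sqrt n+(q-\sqrt n)^2/q\leqslant 2\sqrt n+1$.
\end{proof}

We have not determined where in this interval the maximum lies.

\section{Tournaments}\label{tournaments}

The examples in Corollary~\ref{max} depend on large independent sets, in which all but one vertex must be probed. Tournaments have no such sets, and this saves a further factor of 2.

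\begin{thm}\label{quarter}Every tournament $T$ of order $n$ satisfies $\zeta(T)\leqslant n/4+O(n^{2/3})$.
\end{thm}

The constant is best possible, as the rotational tournaments in \cite{BCMP} show. For an example of any order $n\geqslant 2$, let $r=\lfloor(n-2)/4\rfloor$ and take a regular tournament on $2r+1$ vertices. Replace each vertex by two vertices $a$ and $b$ joined by an arc $ab$, both inheriting the arcs of the original vertex. Add at most three further vertices to bring the order up to $n$, with arcs to them from all the pairs and arbitrary orientations among themselves. The in-neighbours of $b$ are those of $a$ together with $a$ itself, so $d(z,a)=d(z,b)$ for $z\notin\{a,b\}$. By Lemma~\ref{twins}, this tournament needs at least $r+1=\lfloor(n+2)/4\rfloor$ cops.

The extra factor of 2 comes from the following result of Foucaud, Heydarshahi and Parreau.

\begin{lem}[\cite{FHP20}]\label{locate}Every tournament of order $m$ has a set $L$ of at most $\lceil m/2\rceil$ vertices such that no two vertices outside $L$ have the same in-neighbours in $L$.
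\end{lem}

We cannot afford the set given by Lemma~\ref{refine}, which may have nearly $n/2$ vertices. Instead we use a much smaller set, and allow each vertex to split a limited number of classes. This does little harm provided that the classes are small.

\begin{lem}\label{small}Let $T$ be a tournament of order $n$, and let $s$ be an integer with $1\leqslant s\leqslant n$. There is a set $S$ of at most $2n/s$ vertices such that every $S$-class has at most $4s$ vertices and no vertex splits more than $s$ of the $S$-classes.
\end{lem}
\begin{proof}We build $S$ in two stages. During the first we maintain a partition of $V\setminus S$ into parts of size at least $s$, such that each $S$-class outside $S$ lies within a part. Initially $S$ is empty and $V$ is the only part.

Suppose that some part $X$ has more than $4s$ vertices. A tournament on $2s$ vertices has average out-degree $s-1/2$, and so has a vertex of out-degree at least $s$. Thus fewer than $2s$ vertices of $X$ have fewer than $s$ out-neighbours in $X$. The same holds for in-neighbours, so some $x\in X$ has at least $s$ of each. Add $x$ to $S$, and replace $X$ by two parts consisting of the in-neighbours and the out-neighbours of $x$ in $X$. Each step increases the number of parts, which never exceeds $n/s$. After at most $n/s$ steps, therefore, every part has at most $4s$ vertices.

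In the second stage, as long as some vertex splits more than $s$ of the current classes, add it to $S$. Such a vertex is not already in $S$, and adding it increases the number of classes by more than $s$. So this stage also takes at most $n/s$ steps, and it makes no class larger.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{quarter}]
We may assume that $\zeta(T)\geqslant 2$, and define tame and wild sets as in Section~\ref{oriented}. Take $S$ from Lemma~\ref{small} with $s=\lceil n^{1/3}\rceil$, and let $U$ be the union of the wild $S$-classes. If $U$ is empty then $\zeta(T)\leqslant\abs S\leqslant 2n^{2/3}$ by Lemma~\ref{tames}, so suppose that it is not.

For a wild class $A$, put $X_A=N^+[A]\cap U$, and let $b(A)$ be the number of vertices of $U$ which split $A$. Suppose that $y\in X_A\setminus A$ does not split $A$. Some vertex of $A$ is an in-neighbour of $y$, and so is not an out-neighbour of $y$. Hence $y$ has no out-neighbour in $A$ and, since $T$ is a tournament, every vertex of $A$ sends an arc to $y$. Writing $d^+_U(x)$ for the number of out-neighbours of $x$ in $U$, we conclude that
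\[
\abs{X_A}\leqslant d^+_U(x)+b(A)+\abs A\qquad\text{for every }x\in A.
\]
Sum this over all wild classes $A$ and all $x\in A$. Since $\abs A\leqslant 4s$ and $\sum_Ab(A)\leqslant s\abs U$, we obtain
\[
\sum_A\abs A\abs{X_A}\leqslant\binom{\abs U}2+4s^2\abs U+4s\abs U.
\]
As $\sum_A\abs A=\abs U\leqslant n$, there is a wild class $A$ with $\abs{X_A}\leqslant n/2+4s(s+1)$.

Apply Lemma~\ref{locate} to the subtournament on $X_A$ to obtain a set $L$, and let $P=S\cup L$. A $P$-class which is not contained in $U$ lies in a tame $S$-class. A $P$-class which is contained in $U$ meets $N^+[A]$ only within $X_A$, and so in at most one vertex. Thus $P$ tames $N^+[A]$, and Lemma~\ref{tames} gives
\[
\zeta(T)\leqslant\frac{2n}s+\frac n4+2s(s+1)+1=\frac n4+O(n^{2/3}).\qedhere
\]
\end{proof}

\section{Random tournaments}\label{random}

A typical tournament needs far fewer cops. The random tournament $T(n,p)$ has vertex set $\{1,\ldots,n\}$, and each pair is independently oriented from its smaller to its larger element with probability $p$, and the other way with probability $1-p$. Fix $p\in(0,1)$ and put $\rho=p^2+(1-p)^2$. In this section logarithms are natural unless a base is shown, and implicit constants may depend on $p$. The corresponding problem for undirected random graphs is studied in \cite{DEFMP,DFP19}.

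\begin{thm}\label{rand}With probability tending to 1 as $n\to\infty$,
\[
\zeta(T(n,p))=\frac{2\log n}{\log(1/\rho)}+O(\log\log n).
\]
In particular, $\zeta(T(n,1/2))=(2+o(1))\log_2n$ with probability tending to 1.
\end{thm}
\begin{proof}For the upper bound, let the cops probe $\{1,\ldots,\ell\}$, where
\[
\ell=\biggl\lceil\frac{2\log n+\log\log n}{\log(1/\rho)}\biggr\rceil.
\]
Two given unprobed vertices have the same in-neighbours in this set with probability $\rho^\ell$. Since $n^2\rho^\ell\to 0$, with probability tending to 1 the cops win in the first round.

For the lower bound, put $\eta=\min\{p,1-p\}$ and
\[
k=\biggl\lfloor\frac{2\log n-8\log\log n}{\log(1/\rho)}\biggr\rfloor,
\]
so that $k=O(\log n)$ and $\rho^k\geqslant(\log n)^8/n^2$.

\begin{clm}\label{collide}With probability tending to 1, for every vertex $u$ and every set $S$ of $k$ vertices not containing $u$, some two out-neighbours of $u$ lie in the same $S$-class.
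\end{clm}
\begin{proof}[Proof of Claim~\ref{collide}]
Fix $u$ and $S$. There is an interval $I$ of at least $(n-k-1)/(k+2)$ consecutive vertices which avoids $S\cup\{u\}$. For $x\in I$, define $\xi(x)\in\{0,1\}^S$ by letting the coordinate at $z\in S$ be 1 if the arc between $x$ and $z$ points towards the larger of the two. All of these coordinates are independent, and each is 1 with probability $p$. The whole of $I$ lies on one side of each $z\in S$, so vertices of $I$ with the same vector lie in the same $S$-class.

By the binomial theorem,
\[
\rho^k=\sum_{j=0}^k\binom kj\bigl(p^j(1-p)^{k-j}\bigr)^2.
\]
Choose $j$ giving the largest term, and write $M=\binom kj$ and $\theta=p^j(1-p)^{k-j}$. Then $M\theta^2\geqslant\rho^k/(k+1)$. Let $Y$ be the set of out-neighbours $x\in I$ of $u$ for which $\xi(x)$ has exactly $j$ ones. The size of $Y$ is binomially distributed, with mean $\mu\geqslant\eta\abs IM\theta$. Consequently
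\[
\frac{\mu^2}M\geqslant\frac{\eta^2\abs I^2\rho^k}{k+1}=\Omega\bigl((\log n)^5\bigr),
\]
and in particular $\mu=\Omega((\log n)^{5/2})$.

By the Chernoff bound, $\abs Y<\mu/2$ with probability at most $\exp(-\mu/8)$. Conditional on $Y$, the vectors $\xi(x)$ for $x\in Y$ are independent and uniformly distributed over $M$ values. If $\abs Y=t\geqslant\mu/2\geqslant 2$, the probability that they are all different is at most
\[
\exp\Bigl(-\frac{t(t-1)}{2M}\Bigr)\leqslant\exp\Bigl(-\frac{\mu^2}{16M}\Bigr).
\]
So the conclusion fails for our fixed $u$ and $S$ with probability $\exp(-\Omega((\log n)^{5/2}))$. There are at most $n^{k+1}=\exp(O((\log n)^2))$ choices of $u$ and $S$, and the claim follows from the union bound.
\end{proof}

A given ordered pair of distinct vertices is joined by no directed path of length 2 with probability at most $(1-\eta^2)^{n-2}$. We may therefore assume that all distances are at most 2, and that the conclusion of Claim~\ref{collide} holds.

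Suppose that $u$ is a possible position for the robber after some round, and that the cops next probe a set $P$ of at most $k$ vertices. (In the first round take any $u$.) Choose a set $S$ of $k$ vertices which contains $P\setminus\{u\}$ but not $u$. The claim gives two out-neighbours $x$ and $y$ of $u$ which lie outside $S\cup\{u\}$ and have the same in-neighbours in $S\cup\{u\}$. Since all distances are at most 2, each vertex of $P$ has the same distance to $x$ as to $y$. The robber could have reached either vertex, so if the cops receive these answers then both remain possible. This can be repeated indefinitely, and hence $\zeta(T(n,p))>k$.
\end{proof}

\section{Undirected graphs}\label{undirected}

Lemmas~\ref{tames} and~\ref{refine} did not use the absence of opposite arcs. For undirected graphs they show that the localization number can exceed $n/2$ only because of a dense subgraph. Write $\abs F$ for the order of a graph $F$ and $\delta(F)$ for its minimum degree.

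\begin{thm}\label{dense}Every graph $G$ of order $n\geqslant 2$ has an induced subgraph $F$, with $1\leqslant\abs F\leqslant n-1$, such that
\[
\zeta(G)\leqslant\frac{n-\abs F+1}2+\delta(F).
\]
\end{thm}
\begin{proof}If $\zeta(G)\leqslant n/2$, take $F$ to be a single vertex. Otherwise $\zeta(G)\geqslant 2$, and we take $S$ as in Lemma~\ref{refine}. Since $\abs S<\zeta(G)$, Lemma~\ref{tames} shows that some $S$-class is wild.

Suppose that there is an edge between distinct wild classes $A$ and $B$. By Lemma~\ref{refine}(ii), its end in $A$ is adjacent to all of $B$. Every vertex of $B$ then has a neighbour in $A$, and so is adjacent to all of $A$. Thus two wild classes are joined either completely or not at all. In the same way, a wild class which contains an edge is a clique.

Delete one vertex from each wild class, and let $F$ be the subgraph induced by the remaining vertices of these classes. Then $\abs F=W(S)$, so $1\leqslant\abs F\leqslant n-1$. Let $v$ be a vertex of minimum degree in $F$, let $Z$ be its set of neighbours in $F$, and let $A$ be its $S$-class. If $A$ is a clique, put $R=A$ and $x=v$. If $A$ is independent, let $R$ be a minimal wild subset of $A$, and let $x$ be any vertex of $R$.

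We check that $P=S\cup Z\cup\{x\}$ tames $N^+[R]$; only the $P$-classes inside wild $S$-classes need to be considered. Any wild class other than $A$ which meets $N^+[R]$ is completely joined to $A$, and so has all but one of its vertices in $Z$. If $A$ is a clique then all but one of its vertices are in $P$. If $A$ is independent then $N^+[R]\cap A=R$, and both $\{x\}$ and $R\setminus\{x\}$ are tame. By Lemma~\ref{tames} and Lemma~\ref{refine}(i),
\[
\zeta(G)\leqslant\abs S+\delta(F)+1\leqslant\frac{n-1-\abs F}2+\delta(F)+1.\qedhere
\]
\end{proof}

The classical extremal theorems now carry over to the localization number.

\begin{cor}Let $r\geqslant 2$.
\begin{enumerate}[(i)]
\item For $n\geqslant 2r$, the largest localization number of a $K_{r+1}$-free graph of order $n$ is at least $n-\lceil n/r\rceil-r+2$ and at most $(1-1/r)(n-1)+1$.
\item If $H$ is a fixed graph of chromatic number $r+1$, then the largest localization number of a graph of order $n$ with no subgraph isomorphic to $H$ is $(1-1/r+o(1))n$.
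\end{enumerate}
\end{cor}
\begin{proof}Both lower bounds follow by applying Lemma~\ref{twins} to the parts of a complete $r$-partite graph whose parts are as equal in size as possible.

For the upper bounds, let $G$ be a graph of the relevant kind and take $F$ from Theorem~\ref{dense}. In (i), Tur\'an's theorem \cite{Tur41} gives $\delta(F)\leqslant(1-1/r)\abs F$, so
\[
\zeta(G)\leqslant\frac{n+1}2+\Bigl(\frac12-\frac1r\Bigr)\abs F\leqslant\Bigl(1-\frac1r\Bigr)(n-1)+1.
\]
In (ii), the Erd\H{o}s--Stone theorem \cite{ES46} shows that for every $\varepsilon>0$ there is a constant $c$, depending only on $H$ and $\varepsilon$, such that $\delta(F)\leqslant(1-1/r+\varepsilon)\abs F+c$. The same calculation gives $\zeta(G)\leqslant(1-1/r+\varepsilon)(n-1)+c+1$.
\end{proof}

\end{document}
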